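\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering on $\R\times\T^2$: a short proof]{A short proof of scattering for the quintic defocusing nonlinear Schr\"odinger equation on $\R\times\T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hani and Pausader proved that, below any energy threshold, scattering for the defocusing quintic Schr\"odinger equation on $\R\times\T^2$ follows from scattering for its resonant system. We give a short proof of their theorem. It starts from an elementary global $L^4_tL^\infty$ estimate for linear waves with data in $H^1$, and it needs no atomic spaces, profile decomposition or induction on energy.
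\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of large solutions of
\begin{equation}\label{NLS}
(i\partial_t+\Delta)u=F(u):=|u|^4u,\qquad u(0)=u_0\in H^1(\M),
\end{equation}
on the waveguide $\M=\R_x\times\T^2_y$, where $\T=\R/2\pi\Z$. The manifold is three-dimensional at small scales and one-dimensional at large scales. The quintic power is energy-critical in the first regime and mass-critical in the second. Hani and Pausader \cite{HP} showed that scattering for \eqref{NLS} nevertheless reduces to a problem on the line. Our aim is to reach their result by a much shorter route.

The Cauchy theory on compact and partially compact manifolds was developed by Bourgain \cite{Bo1} and Burq--G\'erard--Tzvetkov \cite{BGT}. At the energy-critical level, Herr--Tataru--Tzvetkov \cite{HTT,HTT2} obtained the local theory from multilinear estimates in the atomic spaces $U^p$, $V^p$, and Ionescu--Pausader \cite{IP,IP2} obtained global existence. See \cite{KV2,Kw,ChWa} for later developments. For scattering on product spaces we refer to \cite{TV1,TV2,Ba,CGYZ,CGZ}. The proof in \cite{HP} combines atomic spaces and the circle method with the concentration-compactness scheme of Kenig--Merle \cite{KM}. It decomposes the data into three kinds of profiles and a remainder, and must then control all their nonlinear interactions. We know of no other proof of the theorem.

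Our first result is a linear estimate which removes most of this apparatus.

\begin{theorem}\label{ThmLin}
For every $f\in H^1(\M)$,
\begin{equation*}
\|e^{it\Delta}f\|_{L^4_t(\R;L^\infty(\M))}\lesssim\|f\|_{H^1(\M)}.
\end{equation*}
\end{theorem}

Since $\|F(u)\|_{H^1}\lesssim\|u\|_{L^\infty}^4\|u\|_{H^1}$, the energy inequality is then enough to solve \eqref{NLS} locally, and globally for small data. Accordingly, by a \emph{solution} on an interval $I$ we mean a function in $C(I;H^1)\cap L^4_{\rm loc}(I;L^\infty)$ which satisfies Duhamel's formula. Solutions conserve the full energy
\begin{equation*}
L(u)=\int_\M\Big(\frac12|u|^2+\frac12|\nabla u|^2+\frac16|u|^6\Big)\,dx\,dy.
\end{equation*}

For large data, two limiting equations enter, as was discovered in \cite{HP}.

\smallskip
$i)$ {\bf Small scales.} A solution concentrating at a point is governed by the quintic equation on $\R^3$, for which scattering is the theorem of Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}.

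\smallskip
$ii)$ {\bf Large scales.} For a solution which is spread out in $x$, only the resonant interactions between the Fourier modes in $y$ survive. This leads to the system
\begin{equation}\label{RS}
(i\partial_t+\partial_{xx})V_k=\sum_{\mathcal R(k)}V_{k_1}\overline{V_{k_2}}V_{k_3}\overline{V_{k_4}}V_{k_5},\qquad k\in\Z^2,
\end{equation}
where $\mathcal R(k)$ is the set of $(k_1,\dots,k_5)\in(\Z^2)^5$ with
\begin{equation*}
k_1-k_2+k_3-k_4+k_5=k,\qquad |k_1|^2-|k_2|^2+|k_3|^2-|k_4|^2+|k_5|^2=|k|^2.
\end{equation*}
Put $E_{ls}(V)=\frac12\sum_k\langle k\rangle^2\|V_k\|_{L^2(\R)}^2$. Solutions of \eqref{RS} are taken in the Duhamel sense, and are continuous in time for the norm $E_{ls}^{1/2}$. The following is Conjecture 1.2 of \cite{HP}.

\begin{conjecture}[at level $E$]\label{Conj}
There is $\Lambda(E)<\infty$ such that every smooth datum with $E_{ls}\le E$ generates a global solution $V$ of \eqref{RS} which conserves $E_{ls}$ and satisfies
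\begin{equation*}
\sum_{k\in\Z^2}\langle k\rangle^2\|V_k\|^2_{L^6_{t,x}(\R\times\R)}\le\Lambda(E).
\end{equation*}
\end{conjecture}

Here is the main theorem of \cite{HP}, including the unconditional global existence recorded there.

\begin{theorem}\label{MainThm}
Every $u_0\in H^1(\M)$ generates a unique global solution $u$ of \eqref{NLS}. If $L(u_0)\le E<\infty$ and Conjecture \ref{Conj} holds at level $E$, then
\begin{equation}\label{MainBound}
\|u\|_{L^4_t(\R;L^\infty)}+\|F(u)\|_{L^1_t(\R;H^1)}\le C(E),
\end{equation}
the solution belongs to the space $X^1_c(\R)$ of \cite{HP} and is unique there, and there exist $v^\pm\in H^1(\M)$ with
\begin{equation}\label{Scat}
\|u(t)-e^{it\Delta}v^\pm\|_{H^1(\M)}\to0\qquad\text{as }t\to\pm\infty.
\end{equation}
In particular, if the conjecture holds at every level, then all $H^1$ solutions scatter.
\end{theorem}

Cheng, Guo and Zhao \cite{CGZ} have since proved Conjecture \ref{Conj} at every level, building on the work of Dodson \cite{Dod}. We neither use nor reprove their result. Apart from textbook inequalities, our only outside input is the theorem of \cite{CKSTT}, which is also an input of \cite{HP}. No result of \cite{HP} is used. The space $X^1_c$ plays no role in the argument and appears only in a short appendix. The proof has three components.

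\subsection{The Strichartz estimate}
At frequency $N$ and for $|t|\lesssim N^{-1}$, the kernel of $e^{it\Delta}$ obeys the same bound as on $\R^3$. We show that the rest of the kernel is smaller, by a power of $N$, than what an $L^4_tL^\infty$ estimate can tolerate. One step of Weyl differencing suffices for this. Splitting the kernel in time is a familiar device \cite{Bo1,HP,KV2,Ba}. The norm $L^4_tL^\infty$ is used on $\R^3$ in \cite{CKSTT,KV}, and our dyadic summation is a variant of the one in \cite[Section 2]{KV}. On compact manifolds, norms $L^p_tL^\infty$ are used above the critical regularity in \cite{BGT}. We have not found the critical estimate on $\M$ in the literature.

\subsection{Counting Euclidean bubbles}
We never superpose approximate solutions. We take an exact solution on an interval where its norm is large but finite, and count the places where it concentrates at a point. Around each of them, a weak limit solves the equation on $\R^3$. Dispersion in $x$ and H\"older's inequality show that the incoming wave of this limit is already present in the initial data. Bessel's inequality then bounds the count in terms of the energy alone. The use of weak limits and of their incoming waves, in place of perturbation theory, is due to Kwak \cite{Kw}, who proved global existence on $\T^d$ in this way. Subdividing time so that each piece carries a bubble goes back to Bourgain \cite{Bo2}, and orthogonal frames to \cite{BaGe,Ker}.

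\subsection{Large scales and the end of the proof}
The one-dimensional interaction Morawetz inequality \cite{CGT,PV}, which was brought to waveguides in \cite{TV2}, lets us select time intervals on which nothing concentrates at unit scale. This replaces both the induction on energy and the rigidity step. On such intervals we compare the \emph{whole} solution with a single solution of \eqref{RS}, by Gronwall's inequality in $L^2$. Euclidean bubbles are invisible in this norm. As in \cite{HP}, the nonresonant terms are removed by integrating by parts in time, but we do this without first extracting a profile. Comparison with the resonant system in a norm weaker than $H^1$ also appears in \cite{CGYZ,CGZ}.

\medskip
Section \ref{SecNot} fixes notation. Theorem \ref{ThmLin} is proved in Section \ref{SecStr}, and the local theory and the Morawetz inequality in Section \ref{SecLWP}. Section \ref{SecLim} treats the two limiting regimes. Section \ref{SecProof} proves Theorem \ref{MainThm}, except for the statement on $X^1_c$, which is checked in Section \ref{SecApp}.

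\section{Notation and function spaces}\label{SecNot}

\subsection{Notation}
We write $A\lesssim B$ for $A\le CB$ and indicate dependence of $C$ on parameters by subscripts. Points of $\M$ are $z=(x,y)$, and $\langle f,g\rangle=\int f\cdot\overline g$. Functions on $\M$ are also regarded as functions on $\R^3$ which are periodic in $y$. Norms without subscripts, such as $L^\infty$ or $H^1$, are taken in all the space variables.

Fix an even function $\eta\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. For dyadic $N\ge1$, let $P_{\le N}$ be the Fourier multiplier with symbol $\prod_{i=1}^3\eta(\zeta_i/N)$, $\zeta\in\R\times\Z^2$. Put $P_{\le1/2}=0$, $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$. The kernels of the $P_{\le N}$ are bounded in $L^1$, so these operators are uniformly bounded in all the mixed norms below. We use Bernstein's inequalities in $x$ and in $y$ freely. We also use
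\begin{equation}\label{Sob}
\|f\|_{L^6}+\|f\|_{L^{10}_xL^2_y}+\|f\|_{L^3_xL^{12}_y}\lesssim\|f\|_{H^1}.
\end{equation}
For the last term, combine $H^{5/6}(\T^2)\subset L^{12}$ and $H^{1/6}(\R)\subset L^3$ with Minkowski's inequality.

\subsection{Function spaces}
For an interval $I$ and $u\in C(I;H^1)$, define
\begin{gather*}
\|u\|_{D(I)}=\|u\|_{L^\infty_t(I;H^1)}+\|(i\partial_t+\Delta)u\|_{L^1_t(I;H^1)},\\
\|u\|_{Z(I)}=\|u\|_{L^5_t(I;L^{10}_xL^2_y)},\qquad \mu(u;I)=\int_I\int_\R\|u(t,x,\cdot)\|_{L^2_y}^8\,dx\,dt.
\end{gather*}

We recall the dispersive and Strichartz estimates on the line (see \cite{KT}). Let $H$ be $\C$, $L^2(\T^2)$ or $H^1(\T^2)$, let $2\le r\le\infty$ and $2/q+1/r=1/2$. Then
\begin{equation}\label{Disp}
\|e^{it\partial_{xx}}f\|_{L^r_xH}\lesssim|t|^{-(\frac12-\frac1r)}\|f\|_{L^{r'}_xH},
\end{equation}
and, if $(i\partial_t+\partial_{xx})w=f_1+f_2$ on an interval containing $t_0$,
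\begin{equation}\label{Str1D}
\|w\|_{L^q_tL^r_xH}\lesssim\|w(t_0)\|_{L^2_xH}+\|f_1\|_{L^1_tL^2_xH}+\|f_2\|_{L^{6/5}_{t,x}H}.
\end{equation}
The vector-valued statements follow from the scalar ones by applying them to each Fourier mode and using Minkowski's inequality. Since $e^{it\Delta_y}$ is unitary on $L^2(\T^2)$ and $H^1(\T^2)$, we may replace $\partial_{xx}$ by $\Delta$ in both. In particular,
\begin{equation}\label{StrD}
\|u\|_{L^q_tL^r_xL^2_y}+\|\nabla u\|_{L^q_tL^r_xL^2_y}\lesssim\|u\|_{D(I)}.
\end{equation}
We need only $(q,r)=(4,\infty)$, $(5,10)$ and $(6,6)$.

\section{Global Strichartz estimates}\label{SecStr}

We prove Theorem \ref{ThmLin} in the following stronger form.

\begin{theorem}\label{ThmStr}
Let $I$ be an interval, let $N_0\ge1/2$ be dyadic, and set
\begin{equation*}
\beta(N_0)=\sup_{N>N_0}N^{-1/2}\|P_Nu\|_{L^\infty(I\times\M)}.
\end{equation*}
Then
\begin{equation}\label{Refined}
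\|P_{>N_0}u\|_{L^4_t(I;L^\infty)}\lesssim\beta(N_0)^{1/2}\|u\|_{D(I)}^{1/2}+N_0^{-1/5}\|u\|_{D(I)}.
\end{equation}
In particular,
\begin{equation}\label{L4}
\|u\|_{L^4_t(I;L^\infty)}\lesssim\|u\|_{D(I)}.
\end{equation}
\end{theorem}

\begin{lemma}\label{LemKer}
The convolution kernel $\mathcal K_N(t)$ of $P_{\le N}^2e^{it\Delta}$ satisfies $\|\mathcal K_N(t)\|_{L^\infty}\le a_N(t)+b_N(t)$, where
\begin{equation*}
\|a_N\|_{L^1(\R)}\lesssim N,\qquad\|b_N\|_{L^{2,\infty}(\R)}\lesssim N^{8/5}.
\end{equation*}
\end{lemma}

\begin{proof}
The kernel is a product of three factors. The factor in $x$ is $O(\min(N,|t|^{-1/2}))$. Up to a constant, the other two are values of
\begin{equation*}
\theta(t,y)=\sum_{k\in\Z}\eta^2(k/N)e^{i(ky-tk^2)},\qquad y\in\T.
\end{equation*}
Expand $|\theta|^2$, call $h$ the difference of the two summation variables, and sum by parts twice in $k$. This gives
\begin{align*}
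|\theta(t,y)|^2&\le\sum_{|h|\le4N}\Big|\sum_k\eta^2\Big(\frac{k+h}N\Big)\eta^2\Big(\frac kN\Big)e^{-2ithk}\Big|\\
&\lesssim W(t):=\sum_{|h|\le4N}\frac N{(1+N\dist(ht/\pi,\Z))^2}.
\end{align*}
Hence $\|\mathcal K_N(t)\|_{L^\infty}\lesssim\min(N,|t|^{-1/2})W(t)$, and clearly $W\lesssim N^2$.

If $|t|\le1/(4N)$, then $\dist(ht/\pi,\Z)=|ht|/\pi$ in every term, so $W(t)\lesssim N+|t|^{-1}\lesssim|t|^{-1}$. We may therefore take
\begin{equation*}
a_N(t)=C\min(N^3,|t|^{-3/2}),\qquad b_N(t)=C|t|^{-1/2}W(t)\mathbf 1_{\{|t|>1/(4N)\}}.
\end{equation*}
The bound on $a_N$ is immediate. For $h\neq0$, the $h$-th term of $W$ has period $\pi/|h|$ and mean $O(1)$. Thus, for $T\ge1/(4N)$,
\begin{equation*}
\int_{-T}^TW\,dt\lesssim NT+\sum_{h=1}^{4N}\Big(T+\frac1h\Big)\lesssim TN\log(2N).
\end{equation*}
Summing over dyadic ranges of $|t|$ gives $\int_{-T}^Tb_N\,dt\lesssim T^{1/2}N\log(2N)$ for all $T>0$. Since $b_N\lesssim N^2|t|^{-1/2}$, the set $\{b_N>\lambda\}$ lies in $[-T,T]$ with $T^{1/2}=CN^2/\lambda$. By Chebyshev's inequality,
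\begin{equation*}
\lambda^2\,|\{b_N>\lambda\}|\le\lambda\int_{-T}^Tb_N\,dt\lesssim N^3\log(2N)\lesssim N^{16/5}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStr}]
Let $g\ge0$ be a bounded function of $t$ with compact support, and let $h(t,z)$ satisfy $\|h(t)\|_{L^1}\le g(t)$. By Lemma \ref{LemKer} and the Young and weak Young inequalities,
\begin{align*}
\Big\|\int e^{-it\Delta}P_{\le2N}h(t)\,dt\Big\|_{L^2}^2&\le\iint\|\mathcal K_{2N}(t-s)\|_{L^\infty}\,g(t)g(s)\,ds\,dt\\
&\lesssim N\|g\|_{L^2}^2+N^{8/5}\|g\|_{L^{4/3}}^2.
\end{align*}
Pair the function on the left with $P_Nf=P_{\le2N}P_Nf$ and take the supremum over $h$. We get
\begin{equation*}
\int\|e^{it\Delta}P_Nf\|_{L^\infty}\,g(t)\,dt\lesssim\big(N^{-1/2}\|g\|_{L^2}+N^{-1/5}\|g\|_{L^{4/3}}\big)\|P_Nf\|_{H^1}.
\end{equation*}
Now fix $t_0\in I$ and put
\begin{equation*}
m_N(t)=\|P_Nu(t)\|_{L^\infty},\qquad c_N=\|P_Nu(t_0)\|_{H^1}+\|P_N(i\partial_t+\Delta)u\|_{L^1_tH^1}.
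\end{equation*}
Minkowski's inequality gives $\sum_Nc_N^2\lesssim\|u\|_{D(I)}^2$, and Duhamel's formula gives
\begin{equation*}
\int_Im_Ng\,dt\lesssim c_N\big(N^{-1/2}\|g\|_{L^2}+N^{-1/5}\|g\|_{L^{4/3}}\big).
\end{equation*}
The dual of $L^2\cap L^{4/3}$, with this weighted norm, is $L^2+L^4$. Hence $m_N\le m_N'+m_N''$ with nonnegative functions satisfying
\begin{equation*}
\|m_N'\|_{L^2}\lesssim N^{-1/2}c_N,\qquad\|m_N''\|_{L^4}\lesssim N^{-1/5}c_N.
\end{equation*}
Let $B(t)^2=\sum_NNm_N'(t)^2$, so that $\|B\|_{L^2}\lesssim\|u\|_{D(I)}$. With $\beta=\beta(N_0)$,
\begin{align*}
\|P_{>N_0}u(t)\|_{L^\infty}&\le\sum_{N>N_0}\min\big(\beta N^{1/2},B(t)N^{-1/2}\big)+\sum_{N>N_0}m_N''(t)\\
&\lesssim\beta^{1/2}B(t)^{1/2}+\sum_{N>N_0}m_N''(t).
\end{align*}
Taking the $L^4_t$ norm proves \eqref{Refined}. For \eqref{L4}, take $N_0=1/2$ and note that $\beta\lesssim\|u\|_{L^\infty_tH^1}$ by Bernstein's inequality.
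\end{proof}

Applying Theorem \ref{ThmLin} to $e^{-x^2}h(y)$ and keeping only the times in $[0,2\pi]$, we obtain the following.

\begin{corollary}\label{CorT2}
For $h\in H^1(\T^2)$, we have $\int_0^{2\pi}\|e^{is\Delta_y}h\|_{L^\infty_y}^4\,ds\lesssim\|h\|_{H^1_y}^4$.
\end{corollary}

\section{Local well-posedness and a priori estimates}\label{SecLWP}

The local theory uses only \eqref{L4} and the inequalities
\begin{equation}\label{NL}
\begin{split}
\|F(u)\|_{H^1}&\lesssim\|u\|_{L^\infty}^4\|u\|_{H^1},\\
\|F(u)-F(v)\|_{L^2}&\lesssim\big(\|u\|_{L^\infty}^4+\|v\|_{L^\infty}^4\big)\|u-v\|_{L^2}.
\end{split}
\end{equation}
The first one shows that a solution has finite $D$ norm on compact intervals.

\begin{proposition}\label{LWP}
Every $u_0\in H^1$ generates a unique maximal solution $u$, on an open interval $(T_-,T_+)$. If $F(u)\in L^1_t([0,T_+);H^1)$, then $T_+=\infty$ and \eqref{Scat} holds as $t\to+\infty$. The same is true for negative times.
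\end{proposition}

\begin{proof}
Let $\|u_0\|_{H^1}\le A$ and $\delta>0$. By Theorem \ref{ThmLin}, $\|e^{it\Delta}u_0\|_{L^4_t(I;L^\infty)}\le\delta$ on some neighborhood $I$ of $0$. The set
\begin{equation*}
\{u\in C(I;L^2):\ \|u\|_{L^\infty_tH^1}\le2A,\ \|u\|_{L^4_tL^\infty}\le2\delta\}
\end{equation*}
is complete for the $L^\infty_tL^2$ distance. For $u$ in this set, the Duhamel integral of $F(u)$ has $D(I)$ norm $O(\delta^4A)$. By \eqref{L4} and \eqref{NL}, the Duhamel map preserves the set and is a contraction if $\delta=\delta(A)$ is small. Its fixed point is a solution.\footnote{If $A$ is small, one may take $I=\R$. This is the small-data scattering theorem of \cite{HP}.} Uniqueness follows from \eqref{NL} and Gronwall's inequality.

If $F(u)\in L^1_t([0,T_+);H^1)$, then $u\in L^4_t([0,T_+);L^\infty)$ by \eqref{L4}, and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\uparrow T_+$. If $T_+$ were finite, we could continue the solution. So $T_+=\infty$, and the convergence is \eqref{Scat}.
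\end{proof}

The next inequality is the interaction Morawetz estimate in the $x$ variable; compare \cite{CGT,PV,TV2}.

\begin{lemma}\label{LemMor}
If $u$ is a solution on a compact interval $I$, then $L(u(t))$ is constant and $\mu(u;I)\lesssim L(u)^2$.
\end{lemma}

\begin{proof}
The function $v=P_{\le N}u$ belongs to $C^1(I;H^m)$ for every $m$, and
\begin{equation*}
(i\partial_t+\Delta)v=F(v)+e_N,\qquad e_N=P_{\le N}F(u)-F(P_{\le N}u).
\end{equation*}
Whenever $u(t)\in L^\infty$, the functions $P_{\le N}u(t)$ are bounded in $L^\infty$ and converge to $u(t)$ in $H^1$, so $e_N(t)\to0$ in $H^1$. By \eqref{NL} and dominated convergence, $e_N\to0$ in $L^1_t(I;H^1)$. Since
\begin{equation*}
\Big|\frac d{dt}L(v)\Big|\le|\langle e_N,v\rangle|+|\langle e_N,\partial_tv\rangle|
\end{equation*}
and $\partial_tv$ is bounded in $L^\infty_tH^{-1}$, the quantity $L(u)$ is conserved.

Let $\rho$, $j$, $\sigma$, $p$ be the integrals over $y\in\T^2$ of $|v|^2$, $\operatorname{Im}(\overline vv_x)$, $|v_x|^2$, $|v|^6$. Up to errors whose $L^1_x$ norm is $O(\|v\|_{H^1}\|e_N\|_{H^1})$,
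\begin{equation*}
\partial_t\rho=-2\partial_xj,\qquad\partial_tj=\partial_x\Big(\frac12\rho_{xx}-2\sigma-\frac23p\Big).
\end{equation*}
Hence $\mathcal M(t)=\iint\operatorname{sgn}(x-x')j(t,x)\rho(t,x')\,dx\,dx'$ satisfies
\begin{equation*}
\mathcal M'(t)=\int_\R\Big(\rho_x^2+4(\rho\sigma-j^2)+\frac43\rho p\Big)dx+O\big(\|v\|_{H^1}^3\|e_N\|_{H^1}\big).
\end{equation*}
By H\"older's inequality in $y$, $j^2\le\rho\sigma$ and $\rho^3\lesssim p$. Also $|\mathcal M|\lesssim L(u)^2$. Integrating in time, we find $\iint\rho^4\,dx\,dt\lesssim L(u)^2+o(1)$. Let $N\to\infty$ and use Fatou's lemma.
\end{proof}

Suppose that $L(u)\le E$. Then $\|\partial_tu\|_{H^{-1}}\lesssim_E1$ by the equation, and Bernstein's inequalities give
\begin{equation}\label{Lip}
\|\partial_tP_{\le N}u\|_{L^\infty(I\times\M)}\lesssim_EN^{5/2},\qquad\int_I\|P_{\le N}u(t)\|_{L^\infty}^8\,dt\lesssim N^9\mu(u;I).
\end{equation}
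The same bounds hold for $P_Nu$.

\section{Nonlinear analysis of the two limits}\label{SecLim}

Throughout this section, $u_n$ is a sequence of solutions on compact intervals $I_n=[a_n,b_n]$ such that
\begin{equation}\label{Hyp}
L(u_n)\le E,\qquad\Gamma:=\sup_n\|u_n\|_{D(I_n)}<\infty.
\end{equation}
We prove two bounds, Propositions \ref{PropEuc} and \ref{PropLS}, which are \emph{independent of $\Gamma$}. The number $\Gamma$ will only enter terms that tend to zero. From now on, implicit constants may depend on $E$, but they depend on $\Gamma$ only when this is indicated.

\subsection{Euclidean bubbles}

\begin{definition}
Let $0<c<1$. A $c$-bubble of $u$ in $I$ is a triple $(N,t_0,z_0)$, with $N\ge2$ dyadic, such that the \emph{window} $[t_0,t_0+cN^{-2}]$ lies in $I$ and $|P_Nu(t,z_0)|\ge cN^{1/2}$ for all $t$ in the window.
\end{definition}

\begin{proposition}\label{PropEuc}
Assume \eqref{Hyp}. Suppose that each $u_n$ has $c$-bubbles $(N_n^j,t_n^j,z_n^j)$, $1\le j\le K$, in $I_n$, whose windows have disjoint interiors, and that $N_n^j\to\infty$ for each $j$. Then $K\le C(E,c)$.
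\end{proposition}

We use the main theorem of \cite{CKSTT}, as follows. Here $\dot H^1(\R^3)=\{f\in L^6:\nabla f\in L^2\}$.

\begin{theorem}[\cite{CKSTT}]\label{ThmR3}
Let $U\in C(J;\dot H^1(\R^3))\cap L^{10}(J\times\R^3)$ solve $(i\partial_t+\Delta)U=F(U)$ in the Duhamel sense on an interval $J$. Then the energy $E_{\R^3}(U)=\frac12\|\nabla U\|_{L^2}^2+\frac16\|U\|_{L^6}^6$ is conserved, and $\|U\|_{L^{10}(J\times\R^3)}\le C(E_{\R^3}(U))$ for a finite nondecreasing function $C$ independent of $J$.
\end{theorem}

Let $\TT$ be the set of $\psi:\R^3\to\C^3$ with $\widehat\psi\in C_c^\infty(\R^3\setminus\{0\})$. It is dense in $L^2$ and invariant under $e^{it\Delta}$. For $\psi\in\TT$ and $N\ge1$, define a function on $\M$ by
\begin{equation*}
\psi_N(x,y)=N^{3/2}\sum_{m\in\Z^2}\psi\big(Nx,N(y+2\pi m)\big).
\end{equation*}
Its Fourier transform is the restriction of $N^{-3/2}\widehat\psi(\zeta/N)$ to $\R\times\Z^2$. Hence $\psi_N$ has frequencies of size comparable to $N$, and
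\begin{equation}\label{Psi1}
e^{it\Delta}\psi_N=(e^{iN^2t\Delta}\psi)_N,\qquad\lim_{N\to\infty}\|\psi_N\|_{L^2(\M)}=\|\psi\|_{L^2(\R^3)}.
\end{equation}
The rapid decay of $\psi$ gives, for $1\le p\le\infty$,
\begin{equation}\label{Psi2}
|\psi_N(z)|\lesssim_\psi N^{3/2}\big(1+N\dist(z,0)\big)^{-10},\qquad\|\psi_N\|_{L^p_xL^2_y}\lesssim_\psi N^{\frac12-\frac1p}.
\end{equation}

The following lemma says that a concentrating wave does not feel the nonlinearity before it focuses.

\begin{lemma}\label{LemTail}
Let $u$ be a solution on $I$ and $\psi\in\TT$. For all $N\ge1$, $T>0$, $t_0\in\R$ and $z_0\in\M$,
\begin{multline*}
\int_{\{s\in I:\ |s-t_0|\ge TN^{-2}\}}\big|\big\langle\nabla F(u(s)),e^{i(s-t_0)\Delta}\psi_N(\cdot-z_0)\big\rangle\big|\,ds\\
\lesssim_\psi T^{-1/12}\|u\|_{L^4_tL^\infty}^3\|u\|_{L^\infty_tH^1}^2.
\end{multline*}
\end{lemma}

\begin{proof}
By Bernstein's inequality in $y$, \eqref{Disp} and \eqref{Psi2},
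\begin{equation*}
\|e^{i\tau\Delta}\psi_N\|_{L^6_xL^{12/5}_y}\lesssim_\psi N^{1/6}|\tau|^{-1/3}\|\psi_N\|_{L^{6/5}_xL^2_y}\lesssim_\psi N^{-1/6}|\tau|^{-1/3}.
\end{equation*}
By H\"older's inequality, the integrand is therefore at most a constant times
\begin{equation*}
\|u(s)\|_{L^\infty}^3\,\|\nabla u(s)\|_{L^2}\,\|u(s)\|_{L^3_xL^{12}_y}\,N^{-1/6}|s-t_0|^{-1/3}.
\end{equation*}
The $L^4$ norm of $N^{-1/6}|\tau|^{-1/3}$ on $\{|\tau|\ge TN^{-2}\}$ is $CT^{-1/12}$. Conclude by \eqref{Sob} and H\"older's inequality in $s$.
\end{proof}

A \emph{frame} is a sequence $\OO=(N_n,t_n,z_n)$ with $N_n\to\infty$ and $[t_n,t_n+cN_n^{-2}]\subset I_n$. To a frame we associate the functions
\begin{align*}
U_n(t,z)&=N_n^{-1/2}u_n(t_n+N_n^{-2}t,\,z_n+N_n^{-1}z),&&t\in[\alpha_n,\omega_n],\ z\in\R^3,\\
\psi_{\OO,n}&=e^{i(a_n-t_n)\Delta}\psi_{N_n}(\cdot-z_n),&&\psi\in\TT,
\end{align*}
where $[\alpha_n,\omega_n]=N_n^2(I_n-t_n)$.

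\begin{lemma}\label{LemLim}
Assume \eqref{Hyp} and let $\OO$ be a frame. Along a subsequence, $\alpha_n\to\alpha\in[-\infty,0]$, $\omega_n\to\omega\in[c,\infty]$, and there are $U\in C((\alpha,\omega);\dot H^1(\R^3))$ and $\phi\in\dot H^1(\R^3)$ with the following properties. For each $t\in(\alpha,\omega)$, $U_n(t)\to U(t)$ as tempered distributions. Moreover,
\begin{gather}
\langle\nabla u_n(a_n),\psi_{\OO,n}\rangle\to\langle\nabla\phi,\psi\rangle\qquad\text{for all }\psi\in\TT,\label{Lim1}\\
\|U\|_{L^{10}((\alpha,\omega)\times\R^3)}\lesssim1,\qquad\sup_t\|\nabla U(t)\|_{L^2}\lesssim\|\nabla\phi\|_{L^2}.\label{Lim2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi_n(z)=N_n^{-1/2}\big(e^{i(t_n-a_n)\Delta}u_n(a_n)\big)(z_n+N_n^{-1}z)$. The functions $\phi_n$ and $U_n(t)$ have period $2\pi N_n$ in $y$. On a period cell, they are $O(1)$ in $L^6$ and their gradients are $O(1)$ in $L^2$. By \eqref{L4} and scaling, $\|U_n\|_{L^4_tL^\infty}\lesssim\Gamma$. The equation shows that $\partial_tU_n$ is bounded in $H^{-1}$ of every ball.

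By the theorems of Rellich and Arzel\`a--Ascoli, we may assume that the endpoints converge, that $\phi_n\to\phi$ in $L^2_{\rm loc}$, and that $U_n\to U$ in $C_{\rm loc}((\alpha,\omega);L^2_{\rm loc})$. Interpolating with the $L^6$ bound, $F(U_n(t))\to F(U(t))$ in $L^1_{\rm loc}$ for each $t$. The three sequences $\phi_n$, $U_n(t)$, $F(U_n(t))$ are bounded in $L^{6/5}$ uniformly over all unit balls, so they converge as tempered distributions. By lower semicontinuity and Fatou's lemma,
\begin{equation*}
\|\phi\|_{\dot H^1}+\sup_t\|U(t)\|_{\dot H^1}\lesssim1,\qquad\|U\|_{L^4_tL^\infty}\lesssim\Gamma.
\end{equation*}
In particular, $F(U)\in L^1_t((\alpha,\omega);\dot H^1)$ and $U\in L^{10}((\alpha,\omega)\times\R^3)$.

Unfolding the sum which defines $\psi_N$, we have for $f$ on $\M$
\begin{equation}\label{Unfold}
\langle\nabla f,\psi_N(\cdot-z_0)\rangle_\M=\big\langle\nabla\big[N^{-1/2}f(z_0+N^{-1}\cdot)\big],\psi\big\rangle_{\R^3}.
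\end{equation}
Thus $\langle\nabla u_n(a_n),\psi_{\OO,n}\rangle=\langle\nabla\phi_n,\psi\rangle$, and \eqref{Lim1} follows. By \eqref{Psi1} and \eqref{Unfold}, Duhamel's formula for $u_n$ from time $a_n$ reads
\begin{equation*}
\langle\nabla U_n(t),\psi\rangle=\langle\nabla\phi_n,e^{-it\Delta}\psi\rangle-i\int_{\alpha_n}^t\langle\nabla F(U_n(s)),e^{i(s-t)\Delta}\psi\rangle\,ds.
\end{equation*}
Fix $t\in(\alpha,\omega)$. The integrand converges for each $s\in(\alpha,t)$. Moving the gradient onto the test function, we see that it is uniformly bounded for $s\ge t-T$, for any fixed $T$. By Lemma \ref{LemTail} and a change of variables, the range $s\le t-T$ contributes $O_{\psi,\Gamma}(T^{-1/12})$. Let $n\to\infty$ and then $T\to\infty$. Since $\TT$ is dense in $L^2$, we obtain
\begin{equation*}
U(t)=e^{it\Delta}\phi-i\int_\alpha^te^{i(t-s)\Delta}F(U(s))\,ds\qquad\text{in }\dot H^1(\R^3).
\end{equation*}
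So $U$ is continuous in $\dot H^1$ and Theorem \ref{ThmR3} applies. As $E_{\R^3}(U)\lesssim1$, this gives the first bound in \eqref{Lim2}. The formula also shows that $\|\nabla U(s)\|_{L^2}\to\|\nabla\phi\|_{L^2}$ as $s\downarrow\alpha$. Conservation of energy and Sobolev's inequality then yield
\begin{equation*}
\|\nabla U(t)\|_{L^2}^2\le2E_{\R^3}(U)\lesssim\|\nabla\phi\|_{L^2}^2+\|\nabla\phi\|_{L^2}^6\lesssim\|\nabla\phi\|_{L^2}^2.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropEuc}]
Constants may now also depend on $c$. Apply Lemma \ref{LemLim} to each frame $\OO^j=(N_n^j,t_n^j,z_n^j)$, and call the limits $U^j$ and $\phi^j$. After a further extraction, for every pair $(j,l)$ each of the sequences
\begin{equation}\label{Three}
|\log(N_n^j/N_n^l)|,\qquad(N_n^j)^2|t_n^j-t_n^l|,\qquad N_n^j\dist(z_n^j,z_n^l)
\end{equation}
is either bounded or tends to infinity. Write $j\sim l$ if all three are bounded. This is an equivalence relation.

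\medskip
{\bf Step 1: each class has $O(1)$ elements.} Fix $j$. Extracting again and choosing suitable lifts of the points to $\R^3$, we may assume for all $l\sim j$ that
\begin{equation*}
N_n^l/N_n^j=\lambda_l,\qquad(N_n^j)^2(t_n^l-t_n^j)\to\tau_l,\qquad N_n^j(z_n^l-z_n^j)\to p_l.
\end{equation*}
For $N\ge2$, the operator $P_N$ is convolution over $\R^3$ with $\chi_N=N^3\chi(N\cdot)$, where $\chi$ is a fixed Schwartz function. Passing to the limit in the definition of the $l$-th bubble, we find
\begin{equation}\label{Bub}
|(\chi_{\lambda_l}*U^j(t))(p_l)|\ge c\lambda_l^{1/2}\qquad\text{for }t\in(\tau_l,\tau_l+c\lambda_l^{-2}).
\end{equation}
Since $\|\chi_\lambda\|_{L^{10/9}}=C\lambda^{3/10}$, it follows that $\|U^j(t)\|_{L^{10}}^{10}\gtrsim\lambda_l^2$ on this interval. These intervals are disjoint and lie in the interval of definition of $U^j$. Each contributes $\gtrsim1$ to $\|U^j\|_{L^{10}_{t,z}}^{10}$, so there are $O(1)$ of them by \eqref{Lim2}.

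\medskip
{\bf Step 2: there are $O(1)$ classes.} With $l=j$, \eqref{Bub} gives $\|U^j(t)\|_{L^6}\gtrsim1$ for $0<t<c$. Hence $\|\nabla\phi^j\|_{L^2}\gtrsim1$ by \eqref{Lim2}. Choose $\psi^j\in\TT$ with $\|\psi^j\|_{L^2}=1$ and $|\langle\nabla\phi^j,\psi^j\rangle|\gtrsim1$, and put $f_n^j=\psi^j_{\OO^j,n}$. By \eqref{Psi1}, $\|f_n^j\|_{L^2}\to1$. We claim that for $j\not\sim l$,
\begin{equation*}
\langle f_n^j,f_n^l\rangle=\big\langle e^{i(t_n^l-t_n^j)\Delta}\psi^j_{N_n^j}(\cdot-z_n^j),\,\psi^l_{N_n^l}(\cdot-z_n^l)\big\rangle\to0.
\end{equation*}
If the first sequence in \eqref{Three} diverges, the Fourier supports are eventually disjoint. Suppose it is bounded. If the second sequence diverges, then \eqref{Disp} with $r=\infty$ and \eqref{Psi2} with $p=1$ bound the inner product by a constant times $((N_n^j)^2|t_n^j-t_n^l|)^{-1/2}$. If only the third sequence diverges, then by \eqref{Psi1} the first factor comes from a bounded family of Schwartz functions. Both factors then obey the pointwise bound in \eqref{Psi2}, at comparable scales, around $z_n^j$ and $z_n^l$ respectively. The claim follows in this case too.

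Let $\mathcal J$ contain one index from each class. The functions $f_n^j$, $j\in\mathcal J$, are asymptotically orthonormal. By \eqref{Lim1} and Bessel's inequality,
\begin{equation*}
\#\mathcal J\lesssim\sum_{j\in\mathcal J}|\langle\nabla\phi^j,\psi^j\rangle|^2\le\limsup_{n\to\infty}\|\nabla u_n(a_n)\|_{L^2}^2\le2E.\qedhere
\end{equation*}
\end{proof}

\subsection{Large scales}

\begin{proposition}\label{PropLS}
Assume \eqref{Hyp} and $\mu(u_n;I_n)\to0$. Suppose that Conjecture \ref{Conj} holds at level $E$, or that $|I_n|\le1$ for all $n$. Then
\begin{equation*}
\limsup_{n\to\infty}\|u_n\|_{Z(I_n)}\le C(E).
\end{equation*}
\end{proposition}

We identify a sequence $(V_k)$ with the function $V=\sum_kV_k(x)e^{ik\cdot y}$, so that $E_{ls}(V)=(8\pi^2)^{-1}\|V\|_{L^2_xH^1_y}^2\le L(V)$. For a function $h$ on $\T^2$, put
\begin{equation*}
G_s(h)=e^{-is\Delta_y}F(e^{is\Delta_y}h),\qquad G(h)=\frac1{2\pi}\int_0^{2\pi}G_s(h)\,ds.
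\end{equation*}
Corollary \ref{CorT2} and the analogue of \eqref{NL} on $\T^2$ give
\begin{equation}\label{GEst}
\begin{split}
\|G(h)\|_{H^1_y}&\lesssim\|h\|_{H^1_y}^5,\\
\|G(h)-G(h')\|_{L^2_y}&\lesssim\big(\|h\|_{H^1_y}^4+\|h'\|_{H^1_y}^4\big)\|h-h'\|_{L^2_y}.
\end{split}
\end{equation}
If $h$ is a trigonometric polynomial, then
\begin{equation}\label{GExp}
G_s(h)=\sum_{k_1,\dots,k_5}e^{-is\Phi}\,h_{k_1}\overline{h_{k_2}}h_{k_3}\overline{h_{k_4}}h_{k_5}\,e^{ik\cdot y},
\end{equation}
where $k=k_1-k_2+k_3-k_4+k_5$ and $\Phi=|k_1|^2-|k_2|^2+|k_3|^2-|k_4|^2+|k_5|^2-|k|^2\in\Z$. Averaging in $s$ keeps exactly the terms with $\Phi=0$. This description of $G$ extends to $h\in H^1(\T^2)$, with absolutely convergent sums, by applying \eqref{GEst} to truncations of $h$ and of $\sum|h_k|e^{ik\cdot y}$. Thus \eqref{RS} is the equation
\begin{equation*}
(i\partial_t+\partial_{xx})V=G(V).
\end{equation*}

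The terms with $\Phi\ne0$ are handled by a lemma on the line. The bilinear estimate in its proof is classical; see \cite{OT}.

\begin{lemma}\label{LemOsc}
Let $J$ be a compact interval, $\Phi\in\Z\setminus\{0\}$, $R,B\ge1$ and $0<\varepsilon\le1$. Let $w_1,\dots,w_6\in C(J;L^2(\R))$ have Fourier support in $[-R,R]$, and put $f_j=(i\partial_t+\partial_{xx})w_j$. Assume that
\begin{equation*}
\|w_j\|_{L^\infty_tL^2_x}+\|f_j\|_{L^1_tL^2_x}\le B\quad(j\le6),\qquad\|w_j\|_{L^\infty_{t,x}}\le\varepsilon\quad(j\le5).
\end{equation*}
Then, uniformly in $J$,
\begin{equation*}
\Big|\int_J\int_\R e^{-it\Phi}\,w_1\overline{w_2}\,w_3\overline{w_4}\,w_5\overline{w_6}\,dx\,dt\Big|\lesssim_{R,B}\varepsilon^{3/4}.
\end{equation*}
\end{lemma}

\begin{proof}
Constants may depend on $R$ and $B$. Let $Q(w,w')=w_{xx}\overline{w'}-w\overline{w'_{xx}}$. The map $(\xi,\xi')\mapsto(\xi-\xi',\xi^2-\xi'^2)$ is injective off the diagonal and has Jacobian $2|\xi-\xi'|$. So for $g,g'$ with Fourier support in $[-R,R]$, Plancherel's theorem gives
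\begin{align*}
\|Q(e^{it\partial_{xx}}g,e^{it\partial_{xx}}g')\|_{L^2_{t,x}}^2&=C\iint\frac{|\xi^2-\xi'^2|^2}{|\xi-\xi'|}|\widehat g(\xi)|^2|\widehat{g'}(\xi')|^2\,d\xi\,d\xi'\\
&\lesssim\|g\|_{L^2}^2\|g'\|_{L^2}^2.
\end{align*}
By Duhamel's formula and Minkowski's inequality, $\|Q(w_j,w_l)\|_{L^2_{t,x}}\lesssim1$. Therefore
\begin{equation}\label{Pair}
\partial_t(w_j\overline{w_l})=iQ(w_j,w_l)-i(f_j\overline{w_l}-w_j\overline{f_l})
\end{equation}
is the sum of a term bounded in $L^2_{t,x}$ and a term bounded in $L^1_{t,x}$. By Bernstein's inequality and \eqref{Str1D}, every $w_j$ is bounded in $L^\infty_{t,x}\cap L^6_{t,x}$, hence in $L^8_{t,x}$. For $j\le5$, interpolation gives $\|w_j\|_{L^8_{t,x}}\lesssim\varepsilon^{1/4}$.

Now integrate by parts in $t$, using $|\Phi|\ge1$. The boundary terms are $O(\varepsilon^4)$. In each of the three interior terms, the derivative falls on one of the pairs $w_1\overline{w_2}$, $w_3\overline{w_4}$, $w_5\overline{w_6}$, and at least three of the four other factors have index $j\le5$. Put these four factors in $L^8_{t,x}$ against the first term of \eqref{Pair}, and in $L^\infty_{t,x}$ against the second. The result is $O(\varepsilon^{3/4})$.
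\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLS}]
If $|I_n|\le1$, the bound follows from \eqref{Sob}. We may therefore assume the conjecture and, after translating in time, that $I_n=[0,b_n]$ with $b_n\ge1$. Fix $N$. By \eqref{Lip}, the functions $t\mapsto\|P_{\le N}u_n(t)\|_{L^\infty}$ are uniformly Lipschitz and tend to $0$ in $L^8(I_n)$. Hence
\begin{equation}\label{Flat}
\|P_{\le N}u_n\|_{L^\infty(I_n\times\M)}\to0\qquad\text{for each fixed }N.
\end{equation}
The function $v_n(t)=e^{-it\Delta_y}u_n(t)$ solves $(i\partial_t+\partial_{xx})v_n=G_t(v_n)$. It has the same $Z$ norm as $u_n$, and by \eqref{StrD},
\begin{equation}\label{vBound}
\|v_n\|_{L^4_tL^\infty_xH^1_y}\lesssim\Gamma.
\end{equation}

\medskip
{\bf Step 1: the nonresonant terms are negligible.} We show that
\begin{equation*}
r_n:=\sup_{t\in I_n}\Big\|\int_0^te^{-is\partial_{xx}}\big[G_s(v_n(s))-G(v_n(s))\big]\,ds\Big\|_{L^2}\to0.
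\end{equation*}
Let $\widetilde v_n=P_{\le N}v_n$, so that $\|v_n-\widetilde v_n\|_{L^\infty_tL^2}\lesssim N^{-1}$. By \eqref{NL} and \eqref{L4},
\begin{equation*}
\|G_t(v_n)-G_t(\widetilde v_n)\|_{L^1_tL^2}=\|F(u_n)-F(P_{\le N}u_n)\|_{L^1_tL^2}\lesssim\Gamma^4N^{-1}.
\end{equation*}
By \eqref{GEst} and \eqref{vBound}, the same bound holds for $G(v_n)-G(\widetilde v_n)$. It thus suffices to prove the claim for $\widetilde v_n$, with $N$ fixed.

By \eqref{GExp}, $G_s(\widetilde v_n)-G(\widetilde v_n)$ is a sum of $O_N(1)$ terms $e^{-is\Phi}w_1\overline{w_2}w_3\overline{w_4}w_5\,e^{ik\cdot y}$ with $\Phi\neq0$, where the $w_j(s,x)$ are Fourier coefficients in $y$ of $\widetilde v_n$. Each product has $x$-frequencies in $[-10N,10N]$. By duality, we may test it against $w_6=e^{is\partial_{xx}}g$, where $\|g\|_{L^2}=1$ and $\widehat g$ is supported in that interval. Lemma \ref{LemOsc} applies on $J=[0,t]$ with $R=10N$ and $B=C(1+\Gamma)$. Since $|w_j|\le\|P_{\le N}u_n\|_{L^\infty(I_n\times\M)}$ for $j\le5$, the claim follows from \eqref{Flat}.

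\medskip
{\bf Step 2: comparison with the resonant system.} Choose data $V_n(0)$, with Fourier transform in $C_c^\infty(\R\times\Z^2)$, such that
\begin{equation*}
\|V_n(0)-u_n(0)\|_{L^2}\le1/n,\qquad E_{ls}(V_n(0))\le E_{ls}(u_n(0))\le E.
\end{equation*}
Let $V_n$ be the solution given by Conjecture \ref{Conj}. By Minkowski's inequality, $\|V_n\|_{L^6_{t,x}H^1_y}\lesssim1$. Then $\|G(V_n)\|_{L^{6/5}_{t,x}H^1_y}\lesssim1$ by \eqref{GEst}, and \eqref{Str1D} yields
\begin{equation}\label{VBound}
\|V_n\|_{L^4_tL^\infty_xH^1_y}+\|V_n\|_{Z(\R)}\lesssim1.
\end{equation}
By Duhamel's formula and \eqref{GEst}, the difference $d_n=v_n-V_n$ satisfies, for $t\in I_n$,
\begin{equation*}
\|d_n(t)\|_{L^2}\le\frac1n+r_n+C\int_0^t\big(\|v_n(s)\|_{L^\infty_xH^1_y}^4+\|V_n(s)\|_{L^\infty_xH^1_y}^4\big)\|d_n(s)\|_{L^2}\,ds.
\end{equation*}
Gronwall's inequality, \eqref{vBound} and \eqref{VBound} give $\|d_n\|_{L^\infty_tL^2}\lesssim_\Gamma1/n+r_n\to0$. Consequently
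\begin{equation*}
\|d_n\|_{Z(I_n)}\le\|d_n\|_{L^\infty_tL^2}^{1/5}\|d_n\|_{L^4_tL^\infty_xL^2_y}^{4/5}\to0,
\end{equation*}
and the proposition follows from \eqref{VBound}.
\end{proof}

\section{Proof of the main theorem}\label{SecProof}

\subsection{A dichotomy}
Each unit of nonlinear interaction is caused by one of the two regimes of Section \ref{SecLim}.

\begin{lemma}\label{LemDich}
There is $c=c(E)\in(0,1)$ with the following property. Let $u$ be a solution on a compact interval $J$ with $L(u)\le E$ and $\|F(u)\|_{L^1_t(J;H^1)}=1$. Then $\|u\|_{Z(J)}\ge c$, or $u$ has a $c$-bubble in $J$.
\end{lemma}

\begin{proof}
We have $\|u\|_{D(J)}\lesssim1$. For dyadic $N_0\ge1$,
\begin{equation*}
|F(u)|+|\nabla F(u)|\lesssim\big(|P_{>N_0}u|^4+|P_{\le N_0}u|^4\big)\big(|u|+|\nabla u|\big).
\end{equation*}
We estimate the right side in $L^1_t(J;L^2)$. By \eqref{Refined}, the high frequencies contribute $O(\beta(N_0)^2+N_0^{-4/5})$. The low frequencies can be treated in two ways. Since $\|P_{\le N_0}u\|_{L^\infty}\lesssim N_0^{1/2}$, they contribute $O(|J|N_0^2)$. By H\"older's inequality, Bernstein's inequality in $y$ and \eqref{StrD}, their contribution is also at most
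\begin{equation*}
\|P_{\le N_0}u\|_{L^5_tL^{10}_xL^\infty_y}^4\,\big\||u|+|\nabla u|\big\|_{L^5_tL^{10}_xL^2_y}\lesssim N_0^4\|u\|_{Z(J)}^4.
\end{equation*}
So there is $\kappa=\kappa(E)>0$ such that, for every $N_0$,
\begin{equation}\label{DichIneq}
3\kappa\le\beta(N_0)^2+N_0^{-4/5}+\min\big(|J|N_0^2,\ N_0^4\|u\|_{Z(J)}^4\big).
\end{equation}

Fix a dyadic $N_*=N_*(E)\ge1$ with $N_*^{-4/5}\le\kappa$. We may assume that $N_*^4\|u\|_{Z(J)}^4\le\kappa$, as otherwise the first alternative holds. Let $N_0$ be the least dyadic number with $N_0\ge N_*$ and $|J|(2N_0)^2>\kappa$. Then $N_0=N_*$ or $|J|N_0^2\le\kappa$. In both cases the last term in \eqref{DichIneq} is at most $\kappa$, so $\beta(N_0)^2\ge\kappa$. Hence there are $N\ge2N_0$ and $(t,z)\in J\times\M$ with
\begin{equation*}
|P_Nu(t,z)|\ge\tfrac12\kappa^{1/2}N^{1/2},\qquad|J|>\kappa N^{-2}.
\end{equation*}
By \eqref{Lip}, if $c$ is small, then $|P_Nu(\cdot,z)|\ge cN^{1/2}$ on a subinterval of $J$ of length $cN^{-2}$ containing $t$.
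\end{proof}

\subsection{Proof of Theorem \ref{MainThm}}

\begin{proposition}\label{KeyProp}
Let $u$ be a solution on a compact interval $I$ with $L(u)\le E$. If $|I|\le1$, or if Conjecture \ref{Conj} holds at level $E$, then $\|F(u)\|_{L^1_t(I;H^1)}\le C(E)$.
\end{proposition}

\begin{proof}
Suppose not, and fix a positive integer $K$. For every $n$ there is then a solution $u_n$ with $L(u_n)\le E$ on an interval where the $L^1_tH^1$ norm of $F(u_n)$ equals $nK$. In the first case of the statement, this interval has length at most $1$. Cut it into $n$ subintervals on each of which the norm equals $K$. By Lemma \ref{LemMor}, one of them, which we call $I_n$, satisfies
\begin{equation*}
\mu(u_n;I_n)\lesssim1/n.
\end{equation*}
The hypothesis \eqref{Hyp} holds, with $\Gamma\le(2E)^{1/2}+K$.

Cut $I_n$ into consecutive intervals $J_n^1,\dots,J_n^K$ on each of which the norm equals $1$, and apply Lemma \ref{LemDich} to each. Along a subsequence, there are $K_1$ fixed indices $j$ with $\|u_n\|_{Z(J_n^j)}\ge c$, and for each of the other $K_2=K-K_1$ indices $u_n$ has a $c$-bubble $(N_n^j,t_n^j,z_n^j)$ in $J_n^j$.

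By Proposition \ref{PropLS},
\begin{equation*}
K_1c^5\le\limsup_{n\to\infty}\|u_n\|_{Z(I_n)}^5\lesssim1.
\end{equation*}
For each bubble, the second bound in \eqref{Lip} gives $c^9(N_n^j)^2\lesssim(N_n^j)^9\mu(u_n;I_n)$. Hence $N_n^j\to\infty$, and Proposition \ref{PropEuc} gives $K_2\lesssim1$. So $K$ is bounded by a constant which depends only on $E$. This is absurd, since $K$ was arbitrary.
\end{proof}

Let $u$ be the maximal solution with data $u_0$. If $T_+<\infty$, the case $|I|\le1$ of Proposition \ref{KeyProp} shows that $F(u)\in L^1_t([0,T_+);H^1)$, which contradicts Proposition \ref{LWP}. The same argument applies to $T_-$, so $u$ is global. If $L(u_0)\le E$ and the conjecture holds at level $E$, Proposition \ref{KeyProp} gives $\|F(u)\|_{L^1_t(\R;H^1)}\le C(E)$. Now \eqref{MainBound} follows from \eqref{L4}, and \eqref{Scat} from Proposition \ref{LWP}. Together with the appendix, this proves Theorem \ref{MainThm}.\qed

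\section{Appendix: the space $X^1_c$}\label{SecApp}

The space $X^1_c(\R)$ of \cite{HP} consists of those $u\in C(\R;H^1)$ for which $v^-=\lim_{t\to-\infty}e^{-it\Delta}u(t)$ exists in $H^1$ and $u-e^{it\Delta}v^-\in X^1_0$. Here $X^1_0$ is the space of Herr--Tataru--Tzvetkov \cite{HTT,HTT2}. All we need to know about it is that
\begin{equation*}
U^2_\Delta(\R;H^1)\subset X^1_0\subset V^2_\Delta(\R;H^1).
\end{equation*}
We also use the following fact from \cite[Section 2]{HHK}: if $1\le p<q<\infty$, a right-continuous function with values in a Hilbert space, of finite $p$-variation and vanishing at $-\infty$, belongs to $U^q$. Put $w(t)=e^{-it\Delta}u(t)-v^-$.

If $u$ satisfies \eqref{MainBound}, then $\partial_tw\in L^1_t(\R;H^1)$. So $w$ has finite $1$-variation, whence $w\in U^2$ and $u\in X^1_c(\R)$.

Conversely, if $u\in X^1_c(\R)$, then $w$ has finite $2$-variation, so $w\in U^4$. A $U^4$ atom is a step function $\sum_j\mathbf 1_{I_j}(t)\phi_j$ with disjoint intervals $I_j$ and $\sum_j\|\phi_j\|_{H^1}^4=1$. By Theorem \ref{ThmLin}, the image of an atom under $e^{it\Delta}$ is bounded in $L^4_tL^\infty$. Hence $u\in L^4_t(\R;L^\infty)$. Any solution of \eqref{NLS} in $X^1_c(\R)$ is therefore a solution in our sense, and Proposition \ref{LWP} gives uniqueness.

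\end{document}
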